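\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KG}{K^m\times\Gamma^n}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Mixed dimension in non-Archimedean geometries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an algebraically closed valued field with value group $\Gamma$. Florent Martin constructed a dimension for the subsets of $\KG$ which are definable in ACVF or subanalytic in the sense of Lipshitz. It is invariant under definable bijections and controls images under definable maps. We give a short proof of this theorem, in both settings and in every characteristic. To each point we attach two nested $\Q$-subspaces of $\R_+^*$. A definable map can only shrink them, and their ranks compute the dimension. The proof uses quantifier elimination and elementary valuation theory, with no cell decomposition and no Berkovich spaces.
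\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is an algebraically closed field with a nontrivial valuation $|\cdot|$, written multiplicatively. We write $\Gamma$ for its value group, $K^\circ$ for its valuation ring, $K^{\circ\circ}$ for the maximal ideal and $k$ for the residue field.

\subsection{Motivations from tropical geometry}
By a theorem of Bieri and Groves \cite{BG}, the map $x\mapsto(|x_1|,\ldots,|x_n|)$ sends a $d$-dimensional subvariety of a torus onto a $d$-dimensional subset of $\Gamma^n$. Analytic counterparts are due to Gubler \cite{Gub} and Ducros \cite{Duc}. The upper bound in these results compares a dimension over $K$ with a dimension over $\Gamma$. Martin \cite{Mar} showed that both are special cases of one dimension on $\KG$, and deduced an extension of Ducros's bound. Our purpose is to simplify the proof of his dimension theorem.

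\subsection{Definable sets}
We work in either of two settings.
\begin{itemize}
\item \emph{Algebraic}: the valuation has any rank, and definable means definable with parameters in the theory ACVF of algebraically closed valued fields.
\item \emph{Analytic}: $K$ is complete and real valued, and definable means definable with parameters in the analytic language of Lipshitz \cite{Lip}. The definable subsets of $(K^\circ)^m\times\Gamma^n$ are then the subanalytic ones.
\end{itemize}

For $X\subset K^m$ or $X\subset\Gamma^n$, let $\dim X$ be the largest $d$ such that the projection of $X$ on some $d$ coordinates has nonempty interior, with $\dim\emptyset=-\infty$. On definable sets this is the classical dimension: that of Lipshitz and Robinson for subanalytic sets \cite{LRdim}, that of the Zariski closure in ACVF \cite{vdD}, and the o-minimal one in $\Gamma^n$ \cite[Chapter 4]{vdDbook}.

Order $\N^2$ componentwise. A \emph{lower set} is a subset which contains, with each element, all smaller ones. The lower set generated by $A$ is denoted by $\langle A\rangle$. For $A\subset\N^2$ and $B\subset\Z^2$, we let $A+B$ be the set of those sums which lie in $\N^2$.

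\begin{theo}[Martin]\label{main}
In both settings, one can attach to every definable $S\subset\KG$ a finite lower set $\Dim S\subset\N^2$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $\emptyset\neq S\subset\Gamma^n$, then $\Dim S=\langle(0,\dim S)\rangle$.
\item If $\emptyset\neq S\subset K^m$, then $\Dim S=\langle(\dim S,0)\rangle$.
\item If $f:S\to T$ is a definable map, then
\[\Dim f(S)\subset\bigcup_{j\geq0}\big(\Dim S+(-j,j)\big).\]
\item If $f:S\to T$ is a definable bijection, then $\Dim S=\Dim T$.
\item $\Dim(S\times T)=\Dim S+\Dim T$.
\item If $S,T\subset\KG$, then $\Dim(S\cup T)=\Dim S\cup\Dim T$.
\end{enumerate}
\end{theo}

Taking the maximum of $a+b$ over $(a,b)\in\Dim S$ gives an integer valued dimension which no definable map can increase (Theorem \ref{integer}).

\subsection{Conjugate points as a tool for dimension}
Martin gives two treatments of the theorem. The first rests on a relative cell decomposition and on the structure of definable functions of one variable \cite[\S4]{Mar}. The second measures points in extension fields by their degrees, and is compared with the first by means of cells \cite[\S5]{Mar}. In the analytic setting, both depend on a preliminary study of subsets of $K^m$, which uses the dimension theory of Berkovich spaces \cite[\S3]{Mar}.

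For subsets of $K^m$ there is now also a route through $C$-minimality \cite{LRone}. Simon and Walsberg identify $\dim$ with the dp-rank \cite{SW}, and Johnson proves the exchange property for all $C$-minimal fields \cite{Joh}. These theorems cover many more structures, but we shall not need them.

Our proof goes as follows. We may assume that $K$ is complete and $\Gamma=\R_+^*$. Fix a countable subfield $F$ which contains all the coefficients in sight. To a point $(x,\gamma)$ we attach the $\Q$-space $V$ spanned by $|F(x)^*|$, and the $\Q$-space $W$ spanned by $V$ and $\gamma$. The main observation is that a small move of suitable coordinates of $x$ is induced by an isometry of subfields of $K$, so that it does not change the fibre of a definable set above $x$. This shows both that $\Dim$ is computed by the ranks of $V$ and $W$, and that definable maps shrink $V$ and $W$.

Measuring a set by the ranks of its points is the idea of Martin's second treatment, and he also exploits the countability of the coefficients \cite[\S2.1.4]{Mar}. The perturbation argument of Lemmas \ref{one} and \ref{several}, including the use of a minimal generating family, is due to Temkin \cite[\S\S2.1, 3.1]{Tem}; we prove the few lines of it that we need. Our contribution is to see that this argument replaces both the cells and the Berkovich spaces, and that ranks of value groups suffice.

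\subsection*{Organization of the paper}
Section \ref{prelim} recalls quantifier elimination, defines $\Dim$ and reduces to a convenient field. Section \ref{conj} contains the perturbation argument. The theorem is proved in Section \ref{mixed}. Section \ref{three} is a complement, in which we add the residue field as a third sort.

\section{Preliminaries}\label{prelim}

\subsection{Quantifier elimination}
A \emph{term} is built from variables and constants of $K$ by addition, multiplication and inversion, with $0^{-1}=0$. In the analytic setting one may also apply Lipshitz's separated power series. Such a series converges on some $(K^\circ)^r\times(K^{\circ\circ})^s$ and is extended by zero elsewhere.

\begin{fact}\label{QE}
Every formula in the variables $(x,\gamma)\in\KG$ is equivalent to a Boolean combination of conditions
\begin{equation}\label{atom}
|g(x)|\,\gamma^u\leq|h(x)|,\qquad g,h\text{ terms},\quad u\in\Z^n.
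\end{equation}
The equivalence remains true in every algebraically closed valued extension of $K$, assumed complete and real valued in the analytic setting.
\end{fact}

For ACVF see \cite[Theorem 2.1.1]{HHM}. In the analytic setting this is \cite[Theorem 3.8.2]{Lip}, together with \cite[Theorem 4.2]{LRmod} for extensions. The latter results are stated on $K^\circ$, and inversion takes care of the rest of $K$.

We say that $S$ is \emph{defined over} a subfield $F\subset K$ if it has such a description in which all constants, and all coefficients of the series, lie in $F$. Every definable set is thus defined over a countable subfield.

\subsection{Definition of the mixed dimension}
\begin{defi}
Let $S\subset\KG$ be definable, and let $S_x\subset\Gamma^n$ be its fibre above $x\in K^m$. We set
\[S[b]=\{x\in K^m:\dim S_x\geq b\},\qquad \Dim S=\{(a,b)\in\N^2:\dim S[b]\geq a\}.\]
\end{defi}

An equivalent formula appears in \cite[\S4.3]{Mar}, as a description of the dimension defined there by cells. Clearly $\Dim S$ is a finite lower set, and properties (i) and (ii) hold.

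\subsection{Changing the field}\label{change}
Having nonempty interior is a first order property. Hence $S[b]$ is definable, and $(a,b)\in\Dim S$ is a first order condition on the parameters of $S$. So each instance of (iii), (iv) or (vi) is a first order statement, and it suffices to prove these properties under the assumption
\begin{equation}\label{big}
K\text{ is complete and }\Gamma=\R_+^*.
\end{equation}
Indeed, every real valued field has an algebraically closed extension of this kind. In the analytic setting we pass to it by Fact \ref{QE}. In the algebraic setting we quantify universally over the parameters. We then use Robinson's theorem \cite{Rob} that ACVF is complete once the characteristics of $K$ and $k$ are fixed; each completion has a model satisfying \eqref{big}.

From now on the two settings are treated together. Under \eqref{big} we regard $\Gamma$ as a $\Q$-vector space, and $\rk$ denotes dimension over $\Q$.

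\subsection{Dimension for the $\Gamma$-sort}
Assume \eqref{big} and let $V\subset\Gamma$ be a subspace. Call a subset of $\Gamma^n$ \emph{$V$-semilinear} if it is a Boolean combination of sets $\{\gamma^u\leq v\}$ with $u\in\Z^n$ and $v\in V$. Write $V\langle\gamma\rangle$ for the span of $V$ and the coordinates of $\gamma$. The following lemma is standard.

\begin{lemma}\label{linear}
If $V$ is countable and $P\subset\Gamma^n$ is nonempty and $V$-semilinear, then $\dim P=\max_{\gamma\in P}\rk(V\langle\gamma\rangle/V)$.
\end{lemma}

\begin{proof}
We take logarithms. Since $V$ is countable, every open box of $\R^b$ contains a point whose coordinates are independent modulo $V$. This gives $\dim P\leq\max$.

Conversely, let $\gamma\in P$ and let $\gamma_J$ be a maximal subfamily of coordinates independent modulo $V$. Then $\gamma=\phi(\gamma_J)$, where $\phi$ is an affine section of the projection $\R^n\to\R^J$, with rational linear part and constant terms in $V$. Pulled back by $\phi$, each inequality defining $P$ reads $l(\theta)\leq v$, with $l$ a rational linear form and $v\in V$. Either $l=0$ or $l(\gamma_J)\neq v$, so its truth value is constant near $\gamma_J$. Thus $\phi(\theta)\in P$ for all $\theta$ near $\gamma_J$, and $\dim P\geq|J|$.
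\end{proof}

\section{Conjugate points}\label{conj}

Assume \eqref{big} and fix a countable subfield $F\subset K$. For $x\in K^m$, let $M(x)$ be the smallest closed and algebraically closed subfield of $K$ containing $F(x)$. It is the completion of the algebraic closure of $F(x)$. Its value group
\[V(x):=|M(x)^*|\]
is therefore the span of $|F(x)^*|$, and is countable. Let $V_0$ be the span of $|F^*|$.

\begin{defi}
Two points $x,y\in K^m$ are \emph{conjugate} if $|P(x)|=|P(y)|$ for all $P\in F[X_1,\ldots,X_m]$.
\end{defi}

Equivalently, there is an isometric $F$-isomorphism $\sigma:M(x)\to M(y)$ with $\sigma(x)=y$. Indeed, the isometry $F(x)\to F(y)$ extends to the completions, then to their algebraic closures, and then to the completions of these.

\begin{lemma}\label{fibres}
Let $S\subset\KG$ be defined over $F$. Then $S_x$ is $V(x)$-semilinear, and $S_x=S_y$ whenever $x$ and $y$ are conjugate.
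\end{lemma}

\begin{proof}
By induction on a term $g$ with coefficients in $F$, we have $g(x)\in M(x)$ and $\sigma(g(x))=g(y)$. For series, this holds because $M(x)$ is closed and $\sigma$ is an isometry. So $|g(x)|=|g(y)|\in V(x)\cup\{0\}$, and both claims follow from \eqref{atom}.
\end{proof}

\begin{lemma}\label{one}
Let $x\in K^m$ and $s,t\in K$. If $|t-s|<\dist(s,M(x))$, then $(x,s)$ and $(x,t)$ are conjugate.
\end{lemma}

\begin{proof}
We have $|t-c|=|s-c|$ for all $c\in M(x)$, and every polynomial in one variable over $M(x)$ splits into linear factors.
\end{proof}

\begin{lemma}\label{several}
Let $x\in K^m$. The set of conjugates of $x$ has dimension at least $\rk(V(x)/V_0)$.
\end{lemma}

\begin{proof}
Choose $I\subset\{1,\ldots,m\}$ minimal such that $M(x_I)=M(x)$. Elements of $F(x_I)^*$ whose absolute values are independent modulo $V_0$ are algebraically independent over $F$. Hence $\rk(V(x)/V_0)\leq|I|$.

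By minimality, the numbers $r_i=\dist(x_i,M(x_{I\setminus\{i\}}))$, $i\in I$, are positive. They do not change if $x_I$ is replaced by a conjugate. Let $y\in K^I$ satisfy $|y_i-x_i|<r_i$ for all $i$. Replace the coordinates of $x_I$ by those of $y$, one at a time. By Lemma \ref{one}, each step yields a conjugate tuple, which again has the same $r_i$. We obtain an isometric $F$-isomorphism $\sigma:M(x)=M(x_I)\to M(y)$ with $\sigma(x_I)=y$. Then $\sigma(x)$ is a conjugate of $x$ which projects to $y$. So the projection to $K^I$ of the set of conjugates contains an open polydisc.
\end{proof}

\section{Mixed dimension of definable subsets of $\KG$}\label{mixed}

\subsection{Dimension and ranks of points}
We keep the notation of Section \ref{conj}. For $z=(x,\gamma)\in\KG$, set
\[W(z)=V(x)\langle\gamma\rangle,\qquad \delta(z)=\big(\rk(V(x)/V_0),\ \rk(W(z)/V(x))\big)\in\N^2.\]
Below, \emph{large enough} means containing a suitable countable subset of $K$.

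\begin{prop}\label{points}
Let $S\subset\KG$ be definable. If $F$ is large enough, then $\Dim S=\langle\delta(S)\rangle$.
\end{prop}

\begin{proof}
Take $F$ such that $S$ is defined over $F$. Let $z=(x,\gamma)\in S$ and $\delta(z)=(a,b)$. By Lemmas \ref{linear} and \ref{fibres}, the set $S[b]$ contains $x$ and all its conjugates. By Lemma \ref{several}, $\dim S[b]\geq a$. Thus $\delta(z)\in\Dim S$.

Conversely, let $(a,b)\in\Dim S$. Some coordinate projection of $S[b]$ to $K^a$ contains an open polydisc, with centre $c$ say. There are finitely many pairs $(a,b)$ and these choices do not depend on $F$, so we may require that $c\in F^a$. As $V_0$ is countable, the polydisc contains a point $c+t$ with $|t_1|,\ldots,|t_a|\in\Gamma$ independent modulo $V_0$. Lift it to $x\in S[b]$. The $t_i$ lie in $F(x)$, so $\rk(V(x)/V_0)\geq a$. Lemma \ref{linear} now gives $\gamma\in S_x$ with $\delta(x,\gamma)\geq(a,b)$.
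\end{proof}

\subsection{Behavior under definable maps}

\begin{prop}\label{maps}
Let $f:S\to T$ be a definable map. If $F$ is large enough, then for every $z=(x,\gamma)\in S$, with image $z'=(x',\gamma')$, we have
\[V(x')\subset V(x)\qquad\text{and}\qquad W(z')\subset W(z).\]
\end{prop}

\begin{proof}
Take $F$ such that the graph of each coordinate of $f$ is defined over $F$.

Suppose that a coordinate $s$ of $x'$ is not in $M(x)$. Choose $t\neq s$ with $|t-s|<\dist(s,M(x))$. The graph of this coordinate contains $(x,s,\gamma)$, so by Lemmas \ref{one} and \ref{fibres} it also contains $(x,t,\gamma)$. This is absurd. Hence $M(x')\subset M(x)$, and $V(x')\subset V(x)$.

For a coordinate $\gamma'_j$ of $\gamma'$, the fibre of its graph above $(x,\gamma)$ is $\{\gamma'_j\}$. This set is $W(z)$-semilinear by Lemma \ref{fibres}, and has dimension $0$. By Lemma \ref{linear}, $\gamma'_j\in W(z)$.
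\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have already seen (i) and (ii). For (iii), (iv) and (vi), assume \eqref{big} and take $F$ large enough for the finitely many sets and maps involved. We compute $\Dim$ by Proposition \ref{points}.

(vi) This follows from $\delta(S\cup T)=\delta(S)\cup\delta(T)$.

(iv) Proposition \ref{maps}, applied to $f$ and $f^{-1}$, gives $\delta(f(z))=\delta(z)$ for all $z\in S$.

(iii) Let $(a',b')\in\Dim f(S)$. Then $(a',b')\leq\delta(f(z))$ for some $z\in S$. Write $\delta(z)=(a,b)$. The two inclusions of Proposition \ref{maps} give
\[a'\leq a,\qquad a'+b'\leq a+b.\]
With $j=\max(0,b'-b)$, the pair $(a'+j,b'-j)$ lies in $\N^2$ and is at most $(a,b)$. So it belongs to $\Dim S$, as required.

(v) Here $K$ is arbitrary again. The definition of $\dim$ shows that it is additive on products, in $K^m$ as well as in $\Gamma^n$. Therefore
\[(S\times T)[b]=\bigcup_{b_1+b_2=b}S[b_1]\times T[b_2].\]
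By (ii) and (vi), this union has dimension at least $a$ if and only if one of its members does. This means that $(a,b)=(a_1,b_1)+(a_2,b_2)$ with $\dim S[b_1]\geq a_1$ and $\dim T[b_2]\geq a_2$.
\end{proof}

\subsection{The $\N$-valued dimension}
For a nonempty definable $S\subset\KG$, set $\dim_\N S=\max\{a+b:(a,b)\in\Dim S\}$.

\begin{theo}[Martin]\label{integer}
In both settings, $\dim_\N$ agrees with $\dim$ on subsets of $K^m$ and of $\Gamma^n$. It does not increase under definable maps and is invariant under definable bijections. It sends finite unions to maxima and products to sums. Finally, $\dim_\N S=0$ if and only if $S$ is finite.
\end{theo}

\begin{proof}
All assertions but the last are immediate from Theorem \ref{main}. A finite set has $\dim_\N=0$, since $K$ and $\Gamma$ have no isolated points. If $\dim_\N S=0$, then the projections of $S[0]$ and of each $S_x$ on a single coordinate have empty interior. Now a definable subset of $K$ or $\Gamma$ with empty interior is finite. This is clear from Fact \ref{QE} for $\Gamma$, and for $K$ in the algebraic setting. The analytic case reduces to the algebraic one, because subanalytic subsets of the line are semialgebraic \cite{LRline}. So $S[0]$ and all the fibres $S_x$ are finite, and so is $S$.
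\end{proof}

\section{Dimension with three sorts}\label{three}

Martin extends his results to subsets of $\KG\times k^p$ \cite[\S5]{Mar}. Like him, we use for this the three-sorted form of Fact \ref{QE}. It allows variables $\lambda\in k^p$ and, besides \eqref{atom}, polynomial equations in $\lambda$ and in the residues of terms $g(x)$. Elements outside $K^\circ$ are given residue $0$. For ACVF this is \cite[Theorem 2.1.1]{HHM}. In the analytic setting it is stated in \cite[\S2.1.4]{Mar} as a variant of Lipshitz's theorem, without a detailed proof. We take it as a hypothesis in this section, and nowhere else.

On $k^p$, let $\dim$ be the Zariski dimension, which is definable in constructible families. For a definable $S\subset\KG\times k^p$, set
\begin{gather*}
S[b,c]=\big\{x\in K^m:\dim\{\gamma:\dim S_{x,\gamma}\geq c\}\geq b\big\},\\
\Dim S=\{(a,b,c)\in\N^3:\dim S[b,c]\geq a\}.
\end{gather*}
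This is a finite lower set. It recovers the previous definition when $p=0$, and equals $\langle(0,0,\dim S)\rangle$ when $\emptyset\neq S\subset k^p$.

\begin{theo}
Assume three-sorted quantifier elimination. Then $\Dim$ is invariant under definable bijections, and every definable map $f$ on $S$ satisfies
\[\Dim f(S)\subset\bigcup_{i,j\geq0}\big(\Dim S+(-i-j,i,j)\big).\]
In particular, the maximum of $a+b+c$ on $\Dim S$ does not increase under definable maps.
\end{theo}

\begin{proof}
As in \S\ref{change}, we may assume that \eqref{big} holds and that $k$ is uncountable. Let $z=(x,\gamma,\lambda)$. Let $\ell(x)$ be the residue field of $M(x)$, which is countable, and let $\Lambda(z)$ be the algebraic closure of $\ell(x)(\lambda)$ in $k$. Keep $W(z)=V(x)\langle\gamma\rangle$, and set
\begin{gather*}
e(x)=\rk(V(x)/V_0),\qquad r(x)=\trdeg(\ell(x)/\widetilde F),\\
\delta(z)=\big(e(x)+r(x),\ \rk(W(z)/V(x)),\ \trdeg(\Lambda(z)/\ell(x))\big),
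\end{gather*}
where $\widetilde F$ is the residue field of $F$.

\emph{Step 1: Proposition \ref{points} still holds.} The fibre $S_x$ is described by $V(x)$-semilinear conditions on $\gamma$ and by equations in $\lambda$ over $\ell(x)$. So $\{\gamma:\dim S_{x,\gamma}\geq c\}$ is $V(x)$-semilinear. As $k$ is uncountable, $\dim S_{x,\gamma}$ is the largest transcendence degree over $\ell(x)$ of a point of $S_{x,\gamma}$. By Lemma \ref{linear}, $x\in S[b,c]$ if and only if some $z\in S$ above $x$ has $\delta(z)\geq(0,b,c)$.

Conjugating $x$ keeps the conditions on $\gamma$, and transforms the equations by an isomorphism of their coefficient fields. Hence $S[b,c]$ is stable under conjugation. In the proof of Lemma \ref{several}, Abhyankar's inequality gives $e(x)+r(x)\leq\trdeg(F(x_I)/F)\leq|I|$. With these facts, the proof of Proposition \ref{points} applies unchanged.

\emph{Step 2: definable maps.} In Lemma \ref{one}, the quotient $(t-c)/(s-c)$ has residue $1$ for every $c\in M(x)$. So the isometry $M(x)(s)\to M(x)(t)$ preserves residues, and so does its extension to the closures, where terms take their values. Thus $(x,s)$ and $(x,t)$ again have the same fibre in any set defined over $F$. For $z'=(x',\gamma',\lambda')=f(z)$, the proof of Proposition \ref{maps} gives $M(x')\subset M(x)$ and $W(z')\subset W(z)$. Each coordinate of $\lambda'$ is the only point of a constructible set defined over $\Lambda(z)$, so also $\Lambda(z')\subset\Lambda(z)$.

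It follows that bijections preserve $\delta$, and hence $\Dim$. In general, let $\delta(z)=(a,b,c)$ and $(a',b',c')\leq\delta(z')$. The three inclusions give
\[i:=\max(0,b'-b)\leq e(x)-e(x'),\qquad j:=\max(0,c'-c)\leq r(x)-r(x').\]
Hence $(a'+i+j,\,b'-i,\,c'-j)$ lies in $\N^3$ and is at most $(a,b,c)$, so it belongs to $\Dim S$.
\end{proof}

\end{document}
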